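\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmLS}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\FF_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\Lambda^{\circ}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\RG}{\mathbf{R}\Gamma}
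\newcommand{\cts}{\mathrm{cts}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\numberwithin{equation}{section}

\begin{document}

\title{Nekov\'a\v{r} duality over arbitrary Galois extensions\\ of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Duality}

The theorems of Tate and Poitou pair an Iwasawa cohomology group, which is compact, with a discrete group. Nekov\'a\v{r} \cite{Ne} used Grothendieck duality to turn them into dualities between two Iwasawa cohomology complexes over a commutative ring, and Lim and Sharifi \cite{LS} extended his result to $p$-adic Lie extensions. In this paper, we allow an arbitrary Galois extension, and also arbitrary coefficients. Duality always holds if it is formulated with continuous homomorphisms. In its original form it holds for far more than Lie extensions, but it fails in general.

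We first fix notation. Let $p$ be a prime and $F$ a global field of characteristic different from $p$. Let $S$ be a finite nonempty set of places of $F$, containing the archimedean places and those above $p$ in the number field case. Write $F_S$ for the maximal extension of $F$ unramified outside $S$, and put $G_{F,S}=\Gal(F_S/F)$. Let $R$ be a commutative complete Noetherian local ring whose residue field $k$ is finite of characteristic $p$, and let $\w_R$ be a dualizing complex for $R$. The letter $T$ stands for a bounded complex of finitely generated $R$-modules with a continuous $R$-linear action of $G_{F,S}$, and $T^*$ for a complex of the same kind representing $\RHom_R(T,\w_R)$.

Let $F_\infty\subseteq F_S$ be a Galois extension of $F$ with group $\Ga$, let $\chi\colon G_{F,S}\to\Ga$ be restriction, and put $\La=R\ps{\Ga}$. The Iwasawa cohomology of $T$ is the cohomology of either of the complexes
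\[
 \F_\Ga(T)=\La_\chi\ot_RT,\qquad \F_\Ga(T)^\iota={}_\chi\La\ot_RT
\]
of left and right $\La$-modules. Here $g\in G_{F,S}$ acts on $\La_\chi$ by $\lambda\mapsto\lambda\chi(g)^{-1}$ and on ${}_\chi\La$ by $\lambda\mapsto\chi(g)\lambda$. We write $\Lo$ for the opposite ring and $\RG_{(c)}$ for compactly supported cohomology, formed with Tate cochains at the real places. Cup product defines morphisms
\begin{align}
 \RG(G_{F,S},\F_\Ga(T))&\lra
 \RHom_{\Lo}\big(\RG_{(c)}(G_{F,S},\F_\Ga(T^*)^\iota(1)),\La\ot^{\mathbf L}_R\w_R\big)[-3],\label{d1}\\
 \RG_{(c)}(G_{F,S},\F_\Ga(T))&\lra
 \RHom_{\Lo}\big(\RG(G_{F,S},\F_\Ga(T^*)^\iota(1)),\La\ot^{\mathbf L}_R\w_R\big)[-3].\label{d2}
\end{align}
We say that \emph{duality holds} for $(F_\infty,R,T)$ if both are isomorphisms. The result that we improve is \cite[Theorem 4.5.1]{LS}.

\begin{thmLS}[Lim--Sharifi]
If $\Ga$ is a $p$-adic Lie group, then duality holds for all $R$ and $T$, and the complexes involved have finitely generated cohomology.
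\end{thmLS}

For general $\Ga$, the ring $\La$ need not be Noetherian or semilocal. The appropriate finiteness property is then \emph{pseudo-coherence}, that is, being isomorphic in the derived category to a bounded above complex of finitely generated projective modules. Moreover, the cohomology complexes have natural models with compact terms (Section \ref{cochains}), and \eqref{d1} and \eqref{d2} factor through the derived functor $\RHom_{\Lo,\cts}$ of continuous homomorphisms. Throughout, $\dim$ means dimension over $\Fp$, and $h^i=\dim H^i$.

Our main result is the following (Theorems \ref{ctsdual}, \ref{growth} and \ref{absdual}).

\begin{thmA}
Let $F_\infty\subseteq F_S$ be any Galois extension of $F$.
\begin{enumerate}
\item[$(a)$] For all $R$ and $T$, the morphisms \eqref{d1} and \eqref{d2} become isomorphisms when $\RHom_{\Lo}$ is replaced by $\RHom_{\Lo,\cts}$. Their analogues at the nonarchimedean places in $S$ are isomorphisms with either functor.
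\item[$(b)$] Duality holds for all $R$ and $T$ under any one of the following conditions:
\begin{enumerate}
\item[$(1)$] $\Ga$ has a closed normal subgroup of order prime to $p$ with virtually pro-$p$ quotient;
\item[$(2)$] $\Ga$ is of type $\mathrm{FP}_\infty$ over $\Fp$;
\item[$(3)$] for each finite $\Fp[G_{F,S}]$-module $W$, one has
\[
 h^1(G_{F,S},W\ot_{\Fp}V)=O(\dim V)
\]
as $V$ runs over the finite $\Fp[\Ga]$-modules.
\end{enumerate}
\item[$(c)$] The complex $\RG_{(c)}(G_{F,S},\F_\Ga(T))$ is pseudo-coherent for all $R$ and $T$ if and only if $(3)$ holds. This is so if $\Ga$ is virtually pro-$p$, and also if $F$ is a function field and $F_\infty/F$ is tamely ramified.
\end{enumerate}
\end{thmA}

Thus (3) describes exactly the extensions over which the theorem of Lim and Sharifi holds in full, with its finiteness assertion read as pseudo-coherence. One would most like to know whether duality by itself holds with no hypothesis on $F_\infty$. It does not (Corollary \ref{equiv} and Theorem \ref{counter}).

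\begin{thmB}
For given $F$, $S$ and $p$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] duality holds for all $(F_\infty,R,T)$;
\item[$(ii)$] duality holds for $(F_S,\Zp,\Zp(1))$;
\item[$(iii)$] the augmentation ideal of $\Fp\ps{G_{F,S}}$ is finitely generated as a left ideal.
\end{enumerate}
If $F$ is a function field, then these statements are false for every $S$ and $p$.
\end{thmB}

For odd $p$, we also find a counterexample in which $\Ga$ has a normal pro-$p$ subgroup with quotient of order prime to $p$. So the two layers in condition (1) cannot be interchanged. For number fields we do not decide whether $(iii)$ holds. It would follow from a positive answer to Shafarevich's open question whether $G_{F,S}$ is topologically finitely generated (see \cite{SZ}), and Theorem B shows that unrestricted duality is equivalent to this weak form of that question.

We deduce Theorem A from a statement in which the ring need not be a group algebra, the modules need not be induced or projective, and the target need not be dualizing (Theorem \ref{general}). Here is its Noetherian case.

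\begin{thmC}
Let $\Si$ and $\La$ be pro-$p$ rings with $\La$ right Noetherian, and let $K$ be a bounded complex of compact $\Si$-$\La$-bimodules. Let $M$ and $N$ be bounded complexes of compact left $\Si$-modules and right $\La$-modules with continuous $G_{F,S}$-actions, and suppose that $N$ has finitely generated cohomology. Then a continuous equivariant pairing $M\times N\to K(1)$ that identifies $M$ with $\RHom_{\Lo}(N,K(1))$ induces an isomorphism
\[
 \RG(G_{F,S},M)\xrightarrow{\ \sim\ }\RHom_{\Lo}\big(\RG_{(c)}(G_{F,S},N),K\big)[-3].
\]
One may interchange $\RG$ and $\RG_{(c)}$ if $p$ is odd, if $F$ has no real places, or if $K$ has finite injective dimension over $\Lo$.
\end{thmC}

If $K$ has finite injective dimension, we show that every such $N$ admits a dual $M$, after replacing $N$ by a quasi-isomorphic complex (Proposition \ref{exist}). Even for a $p$-adic Lie group, this extends the result of \cite{LS} from induced modules to all finitely generated $\La$-modules with Galois action.

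Let us compare with earlier work. Fukaya and Kato \cite[(1.6.12)]{FK} state a duality for complexes of finitely generated projective modules over an adic ring. It covers virtually pro-$p$ groups $\Ga$ when $T$ is $R$-projective. Adic rings are semilocal, so the phenomenon of Theorem B cannot occur there. Jannsen \cite{Ja} and Vauclair \cite{Va} treat Lie extensions with $R=\Zp$, and Thomas and Venjakob \cite{TV} supplement \cite{LS} with further spectral sequences for families. Lim \cite{Lim} allows any pro-$p$ ring, but with Pontryagin duals. More recently, Clausen \cite{Cl} has proved Poitou--Tate duality for a refinement of the Weil group, and Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman \cite{CGMW} have developed duality for profinite groups over any commutative profinite ring. The latter authors express cohomology as a tensor product without assuming type $\mathrm{FP}_\infty$. Our Lemma \ref{idem} is an elementary form of the same principle, and our continuous statements belong to this circle of ideas.

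The proof has two steps, and it does not use the induction on powers of the augmentation ideal in \cite{LS}. We first replace cochains by a complex of exact functors that are finite on finite modules, and prove continuous duality one functor at a time. What is left is to compare completed and ordinary tensor products over $\La$. The obstruction is that a matrix of large rank is not a sum of few matrices of small rank. Obstructions of this type are known for pseudocompact algebras and coreflexive coalgebras (see \cite[Section 5]{DIN} and \cite[Example 2.14]{IM}), and the accompanying use of Baire's theorem is familiar from the study of verbal subgroups \cite{Ha}. The global Euler characteristic formula converts the obstruction into a bound on $h^1$, which the Hermitian curves violate.

\subsection{An application}

The example that motivates \cite{LS} is the ordinary cohomology $\mathscr H$ of a tower of modular curves. It is a module over Hida's Hecke algebra that need not be projective. Let $R$ be a local factor of that algebra and $T$ the corresponding factor of $\mathscr H$. The field cut out by $T$ is usually not a $p$-adic Lie extension of $\Q$: for a family without complex multiplication, under mild hypotheses, its Galois group involves a congruence subgroup of $\mathrm{SL}_2(\Zp\ps{X})$ \cite{Hi}. Neither \cite{FK} nor \cite{LS} then applies in general to $T$ over this field.

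On the other hand, the automorphism group of a finitely generated $R$-module is virtually pro-$p$. We may therefore take $F_\infty$ in Theorem A to be the field cut out by $T$, and we may adjoin to it any pro-$p$ and any prime-to-$p$ Galois extension of $\Q$ unramified outside $S$. We obtain a convergent spectral sequence
\[
 \Ext^i_{\Lo}\big(H^{3-j}_{(c)}(G_{\Q,S},\F_\Ga(T^*)^\iota(1)),\La\ot_R\w_R\big)
 \Longrightarrow H^{i+j}(G_{\Q,S},\F_\Ga(T)).
\]

\section{Preliminaries}

This section compares continuous and abstract homological algebra over a \emph{pro-$p$ ring} $\La$, by which we mean an inverse limit of finite rings of $p$-power order. We write $\C_\La$ and $\C_{\Lo}$ for the categories of compact (that is, profinite) left and right modules, and $(-)^\vee$ for the Pontryagin dual. Finite and simple modules are always understood to have a continuous action. We call $\La$ \emph{semilocal} if it has finitely many simple modules. One-sided Noetherian pro-$p$ rings are semilocal, and commutative ones are products of local rings.

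\subsection{Complexes of compact modules}\label{compact}

The category $\C_{\Lo}$ is dual to the category of discrete left $\La$-modules, which is a locally finite Grothendieck category. We recall some consequences (see \cite[Chapter IV]{Ga}, \cite{Br} and \cite[Section 14.1]{KS}).

Every compact module has a projective cover. The cover $P_V$ of a simple right module $V$ is of the form $e\La$ with $e$ idempotent. Every projective object $P$ is a product $\prod_VP_V^{m_V}$, where $m_V$ is the dimension of $\Hom_{\Lo,\cts}(P,V)$ over the finite field $\End(V)$. For $P=\La$, this is the dimension of $V$ over $\End(V)$. By passing to projective covers, it follows that a compact module $Y$ satisfies
\begin{equation}\label{fg}
 Y\text{ is finitely generated}\iff \dim\Hom_{\Lo,\cts}(Y,V)=O(\dim V),
\end{equation}
where $V$ runs over the simple modules.

Every complex $X$ in $\C_{\Lo}$ has a q-projective resolution $P\to X$ with projective terms. If $H^i(X)=0$ for $i>n$, we can take $P$ to be \emph{minimal}: it vanishes in degrees greater than $n$, and $\Hom_{\Lo,\cts}(P,V)$ has zero differential for all simple $V$. For a bounded complex $K$ in $\C_{\Lo}$, put
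\[
 \RHom_{\Lo,\cts}(X,K)=\Hom_{\Lo,\cts}(P,K),
\]
and denote its cohomology by $\Ext^i_{\cts}(X,K)$. A q-projective resolution $L\to P$ in the category of abstract modules gives the comparison morphism
\[
 \gamma_{X,K}\colon\RHom_{\Lo,\cts}(X,K)\lra\RHom_{\Lo}(X,K).
\]
If a second ring $\Si$ acts on $K$ on the left by continuous $\La$-linear maps, this is a morphism in $\DD(\Mod_\Si)$.

\begin{defn}
A complex $X$ in $\C_{\Lo}$ is \emph{quasi-finite} if its cohomology is bounded above and $\Ext^i_\cts(X,V)$ is finite for all $i$ and all simple $V$.
\end{defn}

Part $(b)$ of the next lemma is a version for complexes of a known numerical criterion (cf.\ \cite{Da} and \cite[Section 2]{CS}).

\begin{lem}\label{qf}
Let $X$ be a complex in $\C_{\Lo}$ with cohomology bounded above.
\begin{enumerate}
\item[$(a)$] Suppose that $X$ is quasi-finite, and write a bounded complex $K$ as an inverse limit of finite quotient complexes $K_\alpha$. Then the groups $\Ext^i_\cts(X,K_\alpha)$ are finite, and their inverse limit is $\Ext^i_\cts(X,K)$.
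\item[$(b)$] The complex $X$ is pseudo-coherent if and only if, for each $i$, one has $\dim\Ext^i_\cts(X,V)=O(\dim V)$ as $V$ runs over the simple modules. In particular, over a semilocal ring, quasi-finite complexes are pseudo-coherent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a minimal resolution of $X$. In $(a)$, the complexes $\Hom_{\Lo,\cts}(P,K_\alpha)$ have finite terms by d\'evissage. Their inverse limit is $\Hom_{\Lo,\cts}(P,K)$, and inverse limits of finite groups are exact.

If the bounds in $(b)$ hold, then the terms of $P$ are finitely generated by \eqref{fg}. Conversely, a quasi-isomorphism $Q\to X$ from a bounded above complex of finitely generated projectives is automatically continuous, and so is a projective resolution in $\C_{\Lo}$. If $Q^{-i}$ has $r$ generators, then $\dim\Ext^i_\cts(X,V)\le r\dim V$.
\end{proof}

Unbounded complexes will occur when $p=2$ and $F$ has real places. We say that a contravariant functor $\Phi$ of derived categories has \emph{finite amplitude} if there is an integer $e$ such that $H^i(\Phi(X))=0$ whenever $H^j(X)=0$ for all $j$ with $|i+j|\le e$. This holds for $\RHom_{\Lo}(-,K)$ if $K$ has finite injective dimension.

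\begin{lem}\label{amp}
Let $\w$ be a bounded complex of finitely generated $R$-modules that represents $\w_R$. Then $\RHom_R(-,\w)$ and $\RHom_{R,\cts}(-,\w)$ have finite amplitude.
\end{lem}

\begin{proof}
A dualizing complex has finite injective dimension, which settles the first case. By Grothendieck's local duality, $\w^\vee$ is isomorphic in $\DD(\Mod_R)$ to a shift of the \v{C}ech complex on generators of the maximal ideal. The terms of the \v{C}ech complex have projective dimension at most $1$, so $\w^\vee$ has a bounded projective resolution $Q$.

Let $P\to X$ be a q-projective resolution in $\C_R$ with projective terms. The terms of $P^\vee$ are summands of direct sums of copies of $R^\vee$, and hence are injective as abstract modules over the Noetherian ring $R$. Since $Q$ and $\w^\vee$ are bounded, both arrows in
\[
 \Hom_{R,\cts}(P,\w)=\Hom_R(\w^\vee,P^\vee)\lra\Hom_R(Q,P^\vee)\longleftarrow\Hom_R(Q,X^\vee)
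\]
are quasi-isomorphisms. The last term has finite amplitude in $X$.
\end{proof}

\subsection{Completed and ordinary tensor products}

Fix a quasi-finite complex $X$, a minimal resolution $P$ of $X$, and a resolution $L\to P$ by abstract projective modules that vanishes above the top degree of $P$. For a compact left module $A$, there is a natural map
\[
 \mu_A\colon L\ot_\La A\lra P\hot_\La A.
\]
For a discrete module $A$, we define $P\hot_\La A$ and $\mu_A$ as direct limits over the finite submodules of $A$. In either case, we call $A$ \emph{good} for $X$ if $\mu_A$ is a quasi-isomorphism.

\begin{lem}\label{good}\
\begin{enumerate}
\item[$(a)$] For a compact right module $K$, the map $\gamma_{X,K}$ is an isomorphism if and only if $K^\vee$ is good.
\item[$(b)$] The module $\La$ is good. If two terms of a short exact sequence of compact modules, or of discrete modules, are good, then so is the third. Direct summands, direct sums and filtered direct limits of good discrete modules are good. A compact module with a left resolution by good compact modules is good.
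\end{enumerate}
\end{lem}

\begin{proof}
For a finite quotient $K_\alpha$ of $K$, the complex $P\hot_\La K_\alpha^\vee$ is dual to $\Hom_{\Lo,\cts}(P,K_\alpha)$, and so has finite terms. Hence the abstract functor $\Hom(-,\Qp/\Zp)$ carries $\mu_{K^\vee}$ to the map
\[
 \Hom_{\Lo,\cts}(P,K)\lra\Hom_{\Lo}(L,K).
\]
That functor is exact and faithful on $p$-primary torsion groups, which proves $(a)$.

The source and target of $\mu_A$ are exact in $A$ and commute with filtered direct limits of discrete modules. This gives all of $(b)$ but the last assertion. That one follows on applying $\mu$ to the resolution and taking total complexes, since everything is bounded above.
\end{proof}

Recall that $\Ga$ is of type $\mathrm{FP}_\infty$ over $\Fp$ if $\Fp$ has a resolution by finitely generated free $\Fp\ps{\Ga}$-modules. For any profinite group $\Ga$, the algebra $R\ps{\Ga}$ is projective in $\C_R$. It is therefore a product of copies of $R$, and in particular it is $R$-flat.

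\begin{prop}\label{compare}
Let $X$ be quasi-finite. The map $\gamma_{X,K}$ is an isomorphism for all bounded complexes $K$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $X$ is pseudo-coherent;
\item[$(b)$] $\La$ is a product of semilocal pro-$p$ rings;
\item[$(c)$] $\La=R\ps{\Ga}$ with $\Ga$ of type $\mathrm{FP}_\infty$ over $\Fp$.
\end{enumerate}
\end{prop}

\begin{proof}
In case $(a)$, we can take $L=P$. In the other cases, Lemma \ref{good} and induction on the length of $K$ reduce us to showing that each simple left module $V$ is good.

In case $(b)$, choose a central idempotent $\epsilon$ that acts as the identity on $V$ and has $\La\epsilon$ semilocal. Then $\gamma_{X,V^\vee}=\gamma_{X\epsilon,V^\vee}$, and $X\epsilon$ is pseudo-coherent by Lemma \ref{qf}$(b)$. So $V$ is good by $(a)$.

In case $(c)$, the module $k\ps{\Ga}=\La\ot_Rk$ has a resolution by finitely generated free $\La$-modules, and so is good. Tensor a resolution of $\Fp$ by finitely generated free $\Fp\ps{\Ga}$-modules with $V$ over $\Fp$, with $\Ga$ acting diagonally. The result is a resolution of $V$ by finitely generated free $k\ps{\Ga}$-modules. Hence $V$ is good.
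\end{proof}

Our converse results rest on the following lemma.

\begin{lem}\label{rank}
Let $Y$ and $Z$ be compact right and left $\La$-modules such that $Y\ot_\La Z\to Y\hot_\La Z$ is surjective. Then there is an integer $w$ such that every simple left module $V$ satisfies
\[
 \min\big\{\dim\Hom_{\Lo,\cts}(Y,V^\vee),\ \dim\Hom_{\La,\cts}(Z,V)\big\}\le w\dim V.
\]
\end{lem}

\begin{proof}
The sums of $m$ elementary tensors form a compact subset $U_m$ of $Y\hot_\La Z$, and by hypothesis the increasing sets $U_m$ cover this compact group. By Baire's theorem, one of them has nonempty interior, so finitely many of its translates cover the group. Hence $U_w=Y\hot_\La Z$ for some $w$.

Put $E=\End(V)$ and $n=\dim_EV$. The image of $\La$ in the endomorphisms of $V$ is $M_n(E)$, and we view $V$ as column vectors and $V^\vee$ as row vectors. Suppose that there are $a$ continuous maps $Y\to V^\vee$ and $b$ continuous maps $Z\to V$, each family being linearly independent over $E$. They define surjections $Y\to M_{a\times n}(E)$ and $Z\to M_{n\times b}(E)$. Matrix multiplication then gives a continuous surjection
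\[
 Y\hot_\La Z\lra M_{a\times b}(E),
\]
under which elementary tensors have rank at most $n$. Thus $\min\{a,b\}\le wn$. Multiplying by $[E:\Fp]$ gives the result.
\end{proof}

\section{Duality for exact functors}

In this section, $G$ is any profinite group with a continuous character $\kappa\colon G\to\Zp^\times$, and $(1)$ denotes the twist by $\kappa$. We put $\Om=\Zp\ps{G}$. For a pro-$p$ ring $\La$, we write $\C_{\La,G}$ for the category of compact $\La\ps{G}$-modules. Its projective objects are projective in $\C_\La$.

\subsection{Finite functors}\label{functors}

A \emph{finite functor} is an exact additive functor $c$ from finite $\Om$-modules to finite abelian groups. We extend it to compact modules by inverse limits and to discrete modules by direct limits. Both extensions are exact. The first commutes with inverse limits and takes $\C_{\La,G}$ to $\C_\La$.

\begin{lem}\label{idem}
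For each finite functor $c$, there is a family of idempotents $e_j\in\Om$ such that $c(B)\cong\prod_je_jB$, naturally in the compact module $B$. In particular, if an object $B$ of $\C_{\La,G}$ is projective in $\C_\La$, then so is $c(B)$.
\end{lem}

\begin{proof}
The natural map $c(\Om)\hot_\Om B\to c(B)$ is an isomorphism, since it is one for $B=\Om$ and both sides are right exact and commute with products. For finite $B$, we get $\Hom_{\Om^\circ,\cts}(c(\Om),B^\vee)=c(B)^\vee$, which is exact in $B$. Projectivity of a compact module can be tested on finite modules, so $c(\Om)$ is projective. It is therefore of the form $\prod_je_j\Om$.
\end{proof}

For finite $B$, almost all $e_jB$ are zero. We define the \emph{transpose} of $c$ to be the finite functor
\[
 c^\dagger(B)=c(B^\vee(1))^\vee.
\]

Consider continuous, biadditive, equivariant pairings $\langle\ ,\ \rangle\colon M\times N\to K(1)$ of compact $\Om$-modules, where $G$ acts trivially on $K$. A morphism of pairings is a compatible triple of maps, and every pairing is an inverse limit of finite ones. For a finite pairing, each $\phi\in K^\vee$ defines a map $\phi_*\colon N\to M^\vee(1)$, and we define
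\begin{equation}\label{bracket}
 [\ ,\ ]\colon c^\dagger(M)\times c(N)\lra K\qquad\text{by}\qquad \phi([x,y])=x\big(c(\phi_*)y\big).
\end{equation}
This is natural in the pairing, so it extends by inverse limits to a continuous pairing in the compact case. For a natural transformation $u$ of finite functors, we have $[u^\dagger x,y]=[x,uy]$. In the terms of Lemma \ref{idem},
\begin{equation}\label{explicit}
 c^\dagger(M)=\prod_je_j^\dagger M\qquad\text{and}\qquad[x,y]=\sum_j\langle x_j,y_j\rangle,
\end{equation}
where $e\mapsto e^\dagger$ is the anti-involution of $\Om$ with $g^\dagger=\kappa(g)g^{-1}$.

We extend these constructions to complexes $c$ of finite functors and to bounded complexes of modules by taking total complexes with the usual signs. We call $c$ \emph{essentially bounded above} if there is an $n$ such that $H^i(c(B))=0$ for all $i>n$ and all finite $B$. The vanishing of $H^{n+1}$ then implies that the functor of $n$-cocycles is exact. So $\tau_{\le n}c$ is a bounded above complex of finite functors. The maps $\tau_{\le n}c\to c$ and $c^\dagger\to(\tau_{\le n}c)^\dagger$ are quasi-isomorphisms on finite modules, and hence on bounded complexes of compact modules. In proofs, we may thus take such a $c$ to be bounded above.

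\subsection{Perfect pairings}

Let $\Si$ and $\La$ be pro-$p$ rings. In the rest of this section, $M$ and $N$ are bounded complexes in $\C_{\Si,G}$ and $\C_{\Lo,G}$, and $K$ is a bounded complex of compact $\Si$-$\La$-bimodules with trivial $G$-action. We write $K$ as the inverse limit of its finite quotient complexes of bimodules $K_\alpha$. A \emph{pairing} $M\times N\to K(1)$ is a continuous equivariant map of complexes of bimodules $M\hot_{\Zp}N\to K(1)$.

\begin{defn}
A pairing is \emph{perfect} if $N$ is quasi-finite over $\La$ and the adjoint map $M\to\RHom_{\Lo,\cts}(N,K(1))$ is an isomorphism.
\end{defn}

Choose a bounded above resolution $\tilde N\to N$ in $\C_{\Lo,G}$ whose terms are projective in $\C_{\Lo}$. For a bounded complex $B$ of finite right $\La$-modules, put
\[
 D(B)=\Hom_{\Lo,\cts}(\tilde N,B(1)).
\]
This is a bounded below complex of discrete $\Om$-modules. It gives $\Ext^b_\cts(N,B(1))$ an action of $G$ that does not depend on $\tilde N$.

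\begin{lem}\label{ss}
Let $c$ be a bounded above complex of finite functors. Then \eqref{bracket} induces an isomorphism of complexes
\[
 c^\dagger(D(B))\xrightarrow{\ \sim\ }\Hom_{\Lo,\cts}(c(\tilde N),B).
\]
Consequently, if $c$ is essentially bounded above, there is a convergent spectral sequence
\[
 E_2^{a,b}=H^a\big(c^\dagger(\Ext^b_\cts(N,B(1)))\big)\Longrightarrow\Ext^{a+b}_\cts(c(N),B),
\]
and $c(N)$ is quasi-finite whenever $N$ is.
\end{lem}

\begin{proof}
Each term of the total complexes involves only finitely many terms of $c$, $\tilde N$ and $B$, so we may check the first assertion on a single term of each. By \eqref{explicit}, the map is then
\[
 \bigoplus_je_j^\dagger D(B)=\bigoplus_j\Hom_{\Lo,\cts}(e_j\tilde N,B)\lra
 \Hom_{\Lo,\cts}\Big(\prod_je_j\tilde N,B\Big).
\]
This is bijective because a continuous map to a finite module kills almost all factors.

By Lemma \ref{idem}, the complex $c(\tilde N)$ is a bounded above projective resolution of $c(N)$. The spectral sequence is that of the double complex $c^\dagger(D(B))$, in which both degrees are bounded below. Its terms are finite if $N$ is quasi-finite.
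\end{proof}

Given a pairing and any complex $c$ of finite functors, naturality shows that \eqref{bracket} is left $\Si$-linear and right $\La$-linear. We obtain morphisms
\begin{gather*}
 \theta_c\colon c^\dagger(M)\lra\Hom_{\Lo,\cts}(c(N),K)\lra\RHom_{\Lo,\cts}(c(N),K),\\
 \theta'_c=\gamma_{c(N),K}\circ\theta_c\colon c^\dagger(M)\lra\RHom_{\Lo}(c(N),K)
\end{gather*}
in $\DD(\Mod_\Si)$. For a termwise split short exact sequence of complexes of finite functors, the three maps $\theta$ form a morphism of exact triangles, as do the three maps $\theta'$. So if two of them are isomorphisms, the third is too.

\begin{prop}\label{theta}
Let $M\times N\to K(1)$ be a perfect pairing.
\begin{enumerate}
\item[$(a)$] If $c$ is essentially bounded above, then $\theta_c$ is an isomorphism. If $\La$ is also a product of semilocal rings, then so is $\theta'_c$.
\item[$(b)$] If $\RHom_{\Lo,\cts}(-,K)$ has finite amplitude, then $\theta_c$ is an isomorphism for every $c$. If $\La$ is a product of semilocal rings and $\RHom_{\Lo}(-,K)$ has finite amplitude, then $\theta'_c$ is an isomorphism for every $c$.
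\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $c$ is a single functor. The pairing gives continuous equivariant maps $M\to D(K_\alpha)$. By perfectness and Lemma \ref{qf}$(a)$, the groups $H^n(D(K_\alpha))$ are finite, and the continuous map
\[
 H^n(M)\lra\varprojlim_\alpha H^n(D(K_\alpha))
\]
is bijective. It is thus an isomorphism of compact $\Om$-modules. Since $c^\dagger$ is exact and commutes with inverse limits, we get
\begin{align*}
 H^n(c^\dagger(M))=c^\dagger(H^n(M))&\cong\varprojlim_\alpha c^\dagger\big(H^n(D(K_\alpha))\big)\\
 &\cong\varprojlim_\alpha\Ext^n_\cts(c(N),K_\alpha)\cong\Ext^n_\cts(c(N),K).
\end{align*}
The last two steps use Lemma \ref{ss}, and Lemma \ref{qf}$(a)$ for the quasi-finite complex $c(N)$. By the naturality of \eqref{bracket}, the composite is $H^n(\theta_c)$.

The case of bounded $c$ follows by induction on its length. If $c$ is bounded above, use the sequence of brutal truncations
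\[
 0\lra\sigma_{\ge r}c\lra c\lra\sigma_{<r}c\lra0.
\]
The first term is bounded. For the last, the source and target of $\theta$ have no cohomology in any prescribed finite range of degrees once $r\ll0$. So $\theta_c$ is an isomorphism. The assertion about $\theta'_c$ in $(a)$ follows from Lemma \ref{ss} and Proposition \ref{compare}$(b)$.

For $(b)$, use the same sequence with $r\gg0$. Part $(a)$ applies to the last term. For the first, finite amplitude shows that the source and target have no cohomology in any prescribed finite range of degrees.
\end{proof}

\subsection{Existence of duals}

We next show that perfect pairings exist. This requires an argument because $\Hom_{\Lo,\cts}(\tilde N,K(1))$ is not usually compact.

\begin{prop}\label{exist}
Suppose that $N$ is quasi-finite and that $\Ext^i_\cts(N,K)=0$ for all large $i$. Then there exist a quasi-isomorphism $N'\to N$ of bounded complexes in $\C_{\Lo,G}$, a bounded complex $M$ in $\C_{\Si,G}$, and a perfect pairing $M\times N'\to K(1)$.
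\end{prop}

\begin{proof}
Give $Y=\Hom_{\Lo,\cts}(\tilde N,K(1))=\varprojlim D(K_\alpha)$ the inverse limit topology. A compact subset of $Y^i$ has finite image in each discrete $\Si\ps{G}$-module $D(K_\alpha)^i$, and this image generates a finite submodule. So the closed $\Si\ps{G}$-submodule generated by a compact subset is compact.

In $\C_{\Lo}$, the complex $\tilde N$ is homotopy equivalent to a minimal resolution $P$ of $N$, and $\Hom_{\Lo,\cts}(P,K)$ has compact terms. Hence there are a subcomplex $Y_0\subseteq Y$ of compact abelian groups, a chain map $\pi\colon Y\to Y_0$, and a continuous homotopy $h$ on $Y$ with
\[
 1-\pi=dh+hd.
\]
None of these need respect the action of $G$. Choose $b$ such that $Y$ has no cohomology above degree $b$, and replace $Y$ and $Y_0$ by their subcomplexes $\tau_{\le b}Y$ and $\tau_{\le b}Y_0$. These properties persist, and $Y$ is now bounded.

Put $M^i=0$ for $i>b$. Descending on $i$, let $M^i\subseteq Y^i$ be the closed $\Si\ps{G}$-submodule generated by $Y_0^i$ and $h(M^{i+1})$. It is compact. If $d(M^{i+1})\subseteq M^{i+2}$, then for $m\in M^{i+1}$ we have
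\[
 dhm=m-\pi m-hdm\in M^{i+1},
\]
and so $d(M^i)\subseteq M^{i+1}$. Thus $M$ is a subcomplex. The map $h$ induces a contraction of $Y/M$, so $M\to Y$ is a quasi-isomorphism.

The evaluation pairing $M\times\tilde N\to K(1)$ is continuous, as $M$ has finite image in each $D(K_\alpha)$. Since $M$, $N$ and $K$ are bounded, both this pairing and the map $\tilde N\to N$ factor through the quotient $N'=\tau_{\ge r}\tilde N$ for $r\ll0$.
\end{proof}

\begin{remark}
The hypotheses hold if $N$ is pseudo-coherent and $K$ has finite injective dimension over $\Lo$. An example of such a $K$ is $\La\ot_R\w_R$ for $\La=R\ps{\Ga}$ with $\Ga$ a $p$-adic Lie group. To see this, write $R$ as a quotient of a complete regular local ring $R_0$, and let $\Ga_0\subseteq\Ga$ be an open uniform subgroup. The Noetherian ring $\La_0=R_0\ps{\Ga_0}$ has finite global dimension \cite{Br}, and $\La\ot_R\w_R$ is a shift of $\RHom_{\La_0^\circ}(\La,\La_0)$.
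\end{remark}

\section{Duality over Galois extensions}

We return to the notation of the introduction and abbreviate $G_{F,S}$ to $G$. For $v\in S$, let $G_v$ be the absolute Galois group of $F_v$. The character $\kappa$ is now the cyclotomic character. Complex places play no role and are omitted from sums over $S$.

\subsection{Compact models for cochains}\label{cochains}

We recall the classical results that we use (see \cite[Chapters VII and VIII]{NSW}). The groups $G$ and $G_v$ have finite cohomology on finite $p$-primary modules. For $i\ge3$, restriction identifies $H^i(G,-)$ with $\bigoplus_{v\text{ real}}H^i(G_v,-)$ on such modules, and the nonarchimedean $G_v$ have $p$-cohomological dimension $2$. Local duality and the local and global Euler characteristic formulas provide a constant $C$ such that, for all finite modules $U$ killed by $p$,
\begin{gather}
 h^i(G_v,U)\le C\dim U\ \text{ for all }i,\qquad h^i(G,U)\le C\dim U\ \text{ for }i\ne1,2,\label{easy}\\
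 h^2(G,U)\le h^1(G,U)\le h^2(G,U)+C\dim U.\label{euler}
\end{gather}
The groups $H^i_{(c)}(G,-)$ vanish for $i>3$. The invariant maps identify $H^3_{(c)}(G,\Zp(1))$, and $H^2(G_v,\Zp(1))$ for nonarchimedean $v$, with $\Zp$. Finally, for a finite $p$-primary module $B$, cup product gives perfect pairings of $H^i(G_v,B)$ with $H^{2-i}(G_v,B^\vee(1))$ for such $v$, of $H^i(G,B)$ with $H^{3-i}_{(c)}(G,B^\vee(1))$, and of $H^i_{(c)}(G,B)$ with $H^{3-i}(G,B^\vee(1))$. For this form of the duality theorems, and for the cup products on cochains, see \cite[Sections 5.2--5.4 and 5.7]{Ne} and \cite[Section 4]{Lim}.

Let $P$ be a minimal resolution of $\Zp$ over $\Zp\ps{G}$, and put $\cc=\Hom_{\Zp\ps{G},\cts}(P,-)$. By minimality and the finiteness of cohomology, this is a complex of finite functors. A homotopy equivalence between $P$ and the bar resolution gives a homotopy equivalence between $\cc(B)$ and the continuous cochain complex $C(G,B)$, natural in the compact module $B$. For nonarchimedean $v$, define $\cc_v$ in the same way using $G_v$. For real $v$, let $\cc_v$ be the complex of Tate cochains, whose terms are already finite functors. Transporting the restriction maps through these equivalences, we define
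\[
 \cc_{(c)}=\Cone\Big(\cc\lra\bigoplus_{v\in S}\cc_v\Big)[-1].
\]
It is naturally homotopy equivalent to the compactly supported cochain complex $C_{(c)}(G,-)$, and there is a termwise split exact sequence
\begin{equation}\label{triangle}
 0\lra\bigoplus_{v\in S}\cc_v[-1]\lra\cc_{(c)}\lra\cc\lra0.
\end{equation}
We use these models to regard $\RG$ and $\RG_{(c)}$ as complexes of compact modules. Other choices give homotopy equivalent complexes of finite functors. The complexes $\cc_{(c)}$ and $\cc_v$, for $v$ nonarchimedean, are essentially bounded above. So is $\cc$ if $p$ is odd or $F$ has no real places.

By Lemma \ref{idem}, the terms of $\cc_{(c)}(\Zp(1))$ are free of finite rank over $\Zp$, and $\cc_{(c)}(K(1))=\cc_{(c)}(\Zp(1))\ot_{\Zp}K$ when $G$ acts trivially on $K$. The $3$-cocycles of $\cc_{(c)}(\Zp(1))$ form a direct summand, so the invariant map is induced by a chain map to $\Zp[-3]$. We thus have a trace map of complexes
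\[
 \mathrm{tr}\colon C_{(c)}(G,K(1))\lra\cc_{(c)}(K(1))\lra K[-3],
\]
natural in $K$. In the same way, we have $\mathrm{tr}\colon C(G_v,K(1))\to K[-2]$ for nonarchimedean $v$.

Let $(a,b,d)$ be one of the triples
\[
 (\cc_v,\cc_v,2)\ \text{with $v$ nonarchimedean},\qquad(\cc,\cc_{(c)},3),\qquad(\cc_{(c)},\cc,3).
\]
For a pairing $M\times N\to K(1)$, we pass to cochains, take the cup product and apply the trace. This gives a pairing $a(M)\times b(N)\to K[-d]$. It is natural, and therefore continuous and bilinear. Its adjoints are the \emph{continuous} and \emph{abstract duality morphisms}
\[
 a(M)\lra\RHom_{\Lo,\cts}(b(N),K)[-d],\qquad a(M)\lra\RHom_{\Lo}(b(N),K)[-d].
\]
In \cite{LS}, the role of the trace is played by the inverse of the quasi-isomorphism from $K[-d]$ to the cochains of $K(1)$ truncated to cochain degrees at least $d$. Our trace factors through that truncation and is a left inverse to that quasi-isomorphism. So the two constructions agree in the derived category.

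\begin{lem}\label{cup}
The continuous duality morphism for $(a,b,d)$ is an isomorphism if and only if $\theta_b$ is. The abstract one is an isomorphism if and only if $\theta'_b$ is.
\end{lem}

\begin{proof}
For a finite module $B$, the evaluation pairing between $B$ and $B^\vee(1)$ gives a natural map of complexes
\[
 \delta\colon a(B)\lra b^\dagger(B)[-d],\qquad\delta(x)(y)=\mathrm{tr}(x\cup y).
\]
The duality theorems for finite modules say that $\delta$ is a quasi-isomorphism. By inverse limits, it is one for bounded complexes of compact modules as well.

For a finite pairing of modules and $\phi\in K^\vee$, the triple $(\mathrm{id},\phi_*,\phi)$ is a morphism to the evaluation pairing of $M$. Naturality gives
\[
 \phi(\mathrm{tr}(x\cup y))=\mathrm{tr}\big(x\cup b(\phi_*)y\big)=\delta(x)\big(b(\phi_*)y\big)=\phi([\delta x,y]).
\]
So $\mathrm{tr}(x\cup y)=[\delta x,y]$. This identity passes to inverse limits, and to complexes, where the same sign rule is applied to both sides. The two duality morphisms are therefore $\theta_b[-d]\circ\delta$ and $\theta'_b[-d]\circ\delta$.
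\end{proof}

\subsection{Duality with general coefficients}

\begin{thm}\label{general}
Let $\Si$ and $\La$ be any pro-$p$ rings, and let $M\times N\to K(1)$ be a perfect pairing for $G$ or, in the local statements, for $G_v$ with $v$ nonarchimedean.
\begin{enumerate}
\item[$(a)$] The first two of the morphisms
\begin{align*}
 \RG(G_v,M)&\lra\RHom_{\Lo,\cts}(\RG(G_v,N),K)[-2],\\
 \RG(G,M)&\lra\RHom_{\Lo,\cts}(\RG_{(c)}(G,N),K)[-3],\\
 \RG_{(c)}(G,M)&\lra\RHom_{\Lo,\cts}(\RG(G,N),K)[-3]
\end{align*}
are isomorphisms in $\DD(\Mod_\Si)$. So is the third if $p$ is odd or $F$ has no real places.
\item[$(b)$] If $\La$ is a product of semilocal rings, then the same holds with $\RHom_{\Lo}$. In this version, the third morphism is also an isomorphism whenever $K$ has finite injective dimension over $\Lo$.
\item[$(c)$] If $N$ is pseudo-coherent, then so is $\RG(G_v,N)$, and the first isomorphism holds with $\RHom_{\Lo}$ for every $\La$.
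\end{enumerate}
\end{thm}

\begin{proof}
Parts $(a)$ and $(b)$ follow from Lemma \ref{cup} and Proposition \ref{theta}. For $(c)$, let $V$ be a simple right $\La$-module. Through $\delta$, the spectral sequence of Lemma \ref{ss} becomes
\[
 H^{a+2}\big(G_v,\Ext^b_\cts(N,V(1))\big)\Longrightarrow\Ext^{a+b}_\cts(\cc_v(N),V).
\]
Each term has dimension $O(\dim V)$, by \eqref{easy} and Lemma \ref{qf}$(b)$, and at most three terms contribute to each degree. So $\cc_v(N)$ is pseudo-coherent, and Proposition \ref{compare}$(a)$ applies.
\end{proof}

Theorem C is a special case of $(b)$. Indeed, a right Noetherian $\La$ is semilocal, and a bounded complex with finitely generated cohomology over it is pseudo-coherent. The pairing in Theorem C is then perfect by Proposition \ref{compare}$(a)$.

\begin{remark}
Some condition is needed for the third morphism. Take $F=\Q$, $p=2$, $\La=\FF_2[\Gal(\Q(i)/\Q)]$, $N={}_\chi\La$ and $M=K=\FF_2$. Then $\RG(G,N)$ has bounded cohomology, so the cohomology of the target is bounded below. But $H^i_{(c)}(G,\FF_2)\ne0$ for all $i<0$.
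\end{remark}

\subsection{Duality for Iwasawa cohomology}

Let $F_\infty$, $R$ and $T$ be arbitrary. Let $J_R$ be a bounded complex of injectives representing $\w_R$. As in \cite[Section 3.3]{LS}, we have an evaluation map $T\ot_RT^*\to J_R$ that identifies $T$ with $\RHom_R(T^*,\w_R)$. Its image lies in a quasi-isomorphic subcomplex $\w\subseteq J_R$ of finitely generated modules: apply \cite[Lemma 2.3.1]{LS} to the quotient of $J_R$ by the image. (That lemma says that a bounded above complex with finitely generated cohomology over a Noetherian ring has a quasi-isomorphic subcomplex of finitely generated modules.) From now on, we put
\[
 M=\La_\chi\ot_RT,\qquad N={}_\chi\La\ot_RT^*(1),\qquad K=\La\ot_R\w,
\]
with the pairing $\langle\lambda\ot t,\lambda'\ot t'\rangle=\lambda\lambda'\ot\langle t,t'\rangle$. The resulting global abstract duality morphisms are \eqref{d1} and \eqref{d2}.

If $Q\to T^*$ is a bounded above resolution by finitely generated free $R$-modules, then $\La\ot_RQ$ resolves $N$, and
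\[
 \Hom_{\Lo}(\La\ot_RQ,K)=\La\ot_R\Hom_R(Q,\w).
\]
Since $\La$ is $R$-flat, $N$ is pseudo-coherent and the pairing is perfect.

\begin{lem}\label{real}
For this pairing, $\theta_{\cc_v}$ and $\theta'_{\cc_v}$ are isomorphisms for every $v\in S$.
\end{lem}

\begin{proof}
For nonarchimedean $v$, this is Theorem \ref{general} and Lemma \ref{cup}. Let $v$ be real.

Suppose that $G_v$ has nontrivial image in $\Ga$. It then acts freely on all sufficiently large finite quotients of $\Ga$. So the terms of $M$ and $N$ are inverse limits of finite $G_v$-modules induced from the trivial group. Such modules and their twisted duals have trivial Tate cohomology. Hence $\cc_v(N)$ and $\cc_v^\dagger(M)$ are acyclic, and there is nothing more to show.

Suppose instead that $G_v$ has trivial image in $\Ga$. Write $\La\cong\prod_IR$ in $\C_R$, and put $Z=\cc_v(T^*(1))$. This is a complex of finitely generated $R$-modules, and
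\[
 \cc_v(N)=\La\ot_RZ=\La\hot_RZ,\qquad\cc_v^\dagger(M)=\prod_I\cc_v^\dagger(T),\qquad K=\prod_I\w.
\]
Both $\La\ot_R-$ and $\La\hot_R-$ are exact, and they are left adjoint to restriction of scalars for abstract and compact modules respectively. Therefore
\[
 \RHom_{\Lo}(\cc_v(N),K)\cong\RHom_R(Z,K)\cong\prod_I\RHom_R(Z,\w),
\]
and likewise for continuous homomorphisms. Under these identifications, $\theta_{\cc_v}$ and $\theta'_{\cc_v}$ are products of copies of the corresponding maps for the perfect pairing $T\times T^*(1)\to\w(1)$ over the local ring $R$. Those are isomorphisms by Lemma \ref{amp} and Proposition \ref{theta}$(b)$.
\end{proof}

\begin{thm}\label{ctsdual}
For every $(F_\infty,R,T)$, the continuous forms of \eqref{d1} and \eqref{d2} are isomorphisms, as are the continuous and abstract duality morphisms at each nonarchimedean $v\in S$. Moreover, if one of the four morphisms
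\[
 \eqref{d1},\qquad\eqref{d2},\qquad\gamma_{\cc_{(c)}(N),K},\qquad\gamma_{\cc(N),K}
\]
is an isomorphism, then all of them are.
\end{thm}

\begin{proof}
The local assertion is contained in Theorem \ref{general}. The map $\theta_{\cc_{(c)}}$ is an isomorphism by Proposition \ref{theta}$(a)$, and hence so is $\theta_{\cc}$, by \eqref{triangle} and Lemma \ref{real}. For the same reason, $\theta'_{\cc_{(c)}}$ is an isomorphism if and only if $\theta'_{\cc}$ is. Now apply Lemma \ref{cup} and the formula $\theta'=\gamma\circ\theta$.
\end{proof}

In particular, whether duality holds does not depend on the representatives chosen for $T^*$ and $\w_R$. We say that $F_\infty/F$ has \emph{linear growth} if it satisfies condition (3) of Theorem A. Since $h^1$ is subadditive in short exact sequences, it is enough to test this condition on simple modules $V$.

\begin{thm}\label{growth}
The complex $\RG_{(c)}(G,\F_\Ga(T))$ is pseudo-coherent for all $R$ and $T$ if and only if $F_\infty/F$ has linear growth. Virtually pro-$p$ extensions, and tamely ramified extensions of function fields, have linear growth.
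\end{thm}

\begin{proof}
Inversion on $\Ga$ interchanges left and right modules, so we may instead consider $X=\cc_{(c)}({}_\chi\La\ot_RT'(1))$, where $T'$ ranges over the same complexes as $T$. Let $V$ be a simple right $\La$-module. It is a $k$-vector space, and we let $g\in G$ act on it by $x\mapsto x\chi(g)^{-1}$. Put $W_b=\Ext^b_{R,\cts}(T',k)$. This is a finite $k[G]$-module, and it is zero for $b\ll0$. Applying ${}_\chi\La\hot_R-$ to a projective resolution of $T'$ in $\C_{R,G}$ gives an isomorphism of $G$-modules
\[
 \Ext^b_\cts({}_\chi\La\ot_RT'(1),V(1))\cong W_b\ot_kV.
\]
Through $\delta$, the spectral sequence of Lemma \ref{ss} now reads
\[
 H^{a+3}(G,W_b\ot_kV)\Longrightarrow\Ext^{a+b}_\cts(X,V).
\]
The module $W_b\ot_kV$ is a direct summand of $W_b\ot_{\Fp}V$. Under linear growth, \eqref{easy} and \eqref{euler} show that each term has dimension $O(\dim V)$. The pairs $(a,b)$ contributing to a given degree lie in a finite set independent of $V$. So $X$ is pseudo-coherent by Lemma \ref{qf}$(b)$.

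Conversely, take $R=\Fp$ and $T'=W^\vee$. The spectral sequence gives $H^1(G,W\ot V)\cong\Ext_\cts^{-2}(X,V)$, and so pseudo-coherence implies linear growth.

If $\Ga$ is virtually pro-$p$, there are only finitely many simple $V$, so linear growth is automatic. Suppose that $F$ is a function field and $F_\infty/F$ is tame. Let $G'\subseteq G$ be an open normal subgroup acting trivially on $W$. Its tame quotient is topologically generated by a finite number $r$ of elements, by Grothendieck's theorem \cite[XIII, Corollaire 2.12]{SGA1}. Wild inertia groups have order prime to $p$, so they act trivially on every extension of $\Fp$ by $V$. Hence $h^1(G',V)\le r\dim V$, and inflation-restriction gives
\[
 h^1(G,W\ot V)\le([G:G']+r)\dim W\dim V.\qedhere
\]
\end{proof}

\begin{thm}\label{absdual}
Under any of conditions $(1)$, $(2)$ and $(3)$ of Theorem A, duality holds for all $R$ and $T$.
\end{thm}

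\begin{proof}
The complex $X=\cc_{(c)}(N)$ is quasi-finite by Lemma \ref{ss}. By Theorem \ref{ctsdual}, we must show that $\gamma_{X,K}$ is an isomorphism. Under $(3)$, this follows from Theorem \ref{growth} and Proposition \ref{compare}$(a)$. Under $(2)$, it is Proposition \ref{compare}$(c)$.

Under $(1)$, let $\Delta_0$ be the given normal subgroup. As $\Ga$ is countably based, there is a chain $\Delta_0\supseteq\Delta_1\supseteq\cdots$ of open subgroups of $\Delta_0$, normal in $\Ga$, with trivial intersection. Since $\Delta_n$ has order prime to $p$, averaging over it defines a central idempotent $\epsilon_n\in\La$, with $\La\epsilon_n\cong R\ps{\Ga/\Delta_n}$. This ring is semilocal because $\Ga/\Delta_n$ is virtually pro-$p$. Thus
\[
 \La=\La\epsilon_0\times\prod_{n\ge0}\La(\epsilon_{n+1}-\epsilon_n)
\]
is a product of semilocal rings, and Proposition \ref{compare}$(b)$ applies.
\end{proof}

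\subsection{A necessary condition}

We now show that duality for one module forces a finiteness property of $\Ga$. Let $I_\Ga$ be the augmentation ideal of $\Fp\ps{\Ga}$. For a finite $\Fp[\Ga]$-module $V$, the continuous homomorphisms $I_\Ga\to V$ are the continuous $1$-cocycles. So, by \eqref{fg},
\begin{equation}\label{aug}
 I_\Ga\text{ is finitely generated}\iff h^1(\Ga,V)=O(\dim V),
\end{equation}
where $V$ may run over the simple modules or over all finite ones.

\begin{thm}\label{necessary}
Suppose that $\Ga$ has an open subgroup of finite $p$-cohomological dimension, and that $p$ is odd or $F_\infty$ has no real places. If duality holds for $(F_\infty,\Zp,\Zp(1))$, then $I_\Ga$ is finitely generated.
\end{thm}

\begin{proof}
Here $\La=\Zp\ps{\Ga}$, and we may take $K=\La$ and $N={}_\chi\La$. At the real places, $N$ has trivial Tate cohomology. It follows that $X=\cc(N)$ has no cohomology above degree $2$, and that it is quasi-finite, by \eqref{triangle} and Lemma \ref{ss}. Put $Y=H^2(X)$. Theorem \ref{ctsdual} and Lemma \ref{good}$(a)$ show that $\La^\vee$ is good for $X$. An injective discrete module is a summand of a direct sum of copies of $\La^\vee$, and so is good too.

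Let $\Ga'\subseteq\Ga$ be open and of finite $p$-cohomological dimension, and put $A=\Fp[\Ga/\Ga']$. Then $A^\vee\cong\Fp\hot_{\Zp\ps{\Ga'}}\La$ has finite projective dimension in $\C_{\Lo}$. So $A$ has a finite resolution by injective discrete modules, and is good. The kernel $Z$ of $\La\to A$ is then good as well. Taking cohomology in the top degree $2$, we conclude that
\[
 Y\ot_\La Z\lra Y\hot_\La Z
\]
is bijective. By Lemma \ref{rank} and \eqref{aug}, it is now enough to show that, for simple left modules $V$, each of the numbers
\[
 \dim\Hom_{\La,\cts}(Z,V)\qquad\text{and}\qquad\dim\Hom_{\Lo,\cts}(Y,V^\vee)
\]
is at least $h^1(\Ga,V)-O(\dim V)$.

For the first, let $\mathfrak M$ be the kernel of $\La\to\Fp$. It surjects onto $I_\Ga$, so $\dim\Hom_{\La,\cts}(\mathfrak M,V)\ge h^1(\Ga,V)$. The kernel of restriction from $\mathfrak M$ to $Z$ is $\Hom_\La(\mathfrak M/Z,V)$, which has dimension at most $[\Ga:\Ga']\dim V$.

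For the second, write $V=\La/\mathfrak a$ with $\mathfrak a$ an open left ideal. The space in question is dual to $Y\hot_\La V=Y/\overline{Y\mathfrak a}$. The continuous map $Y=H^2(G,{}_\chi\La)\to H^2(G,V)$ kills $Y\mathfrak a$, and its cokernel embeds in
\[
 H^3(G,\mathfrak a)\cong\bigoplus_{v\text{ real}}H^3(G_v,\mathfrak a)\cong\bigoplus_{v\text{ real}}H^2(G_v,V).
\]
Hence $\dim(Y\hot_\La V)\ge h^2(G,V)-O(\dim V)$. By \eqref{euler} and the injectivity of inflation in degree $1$, we have $h^2(G,V)\ge h^1(\Ga,V)-C\dim V$, as required.
\end{proof}

\begin{cor}\label{equiv}
Statements $(i)$, $(ii)$ and $(iii)$ of Theorem B are equivalent.
\end{cor}

\begin{proof}
Clearly $(i)$ implies $(ii)$. The field $F(\mu_{2p})$ lies in $F_S$ and has no real places, and its group in $G$ has $p$-cohomological dimension at most $2$. So Theorem \ref{necessary} applies to $F_S$, and $(ii)$ implies $(iii)$. If $(iii)$ holds, then $h^1(G,U)=O(\dim U)$ for all finite $\Fp[G]$-modules $U$. Every $F_\infty/F$ then has linear growth, and $(i)$ follows from Theorem \ref{absdual}.
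\end{proof}

\subsection{Failure over function fields}

\begin{thm}\label{counter}
Let $F$ be a function field. Then neither \eqref{d1} nor \eqref{d2} is an isomorphism for $(F_S,\Zp,\Zp(1))$. If $p$ is odd, the same is true with $F_S$ replaced by the maximal pro-$p$ extension of the maximal prime-to-$p$ Galois extension of $F$, both taken inside $F_S$.
\end{thm}

\begin{proof}
Let $F_\infty$ be either of the two fields, and put $H=\Gal(F_S/F_\infty)$. Then $H^1(H,\Fp)=0$. As $F_\infty$ contains all constant field extensions, $H$ is a closed subgroup of the geometric fundamental group of an affine curve, and so has $p$-cohomological dimension at most $1$ \cite[Section X.1]{NSW}. Thus $H^i(H,\Fp)=0$ for all $i>0$. By the Hochschild--Serre spectral sequence, $H^i(\Ga,V)=H^i(G,V)$ for all finite $\Fp[\Ga]$-modules $V$. In particular, $\Ga$ has $p$-cohomological dimension at most $2$. By Theorems \ref{ctsdual} and \ref{necessary} and by \eqref{aug}, it suffices to find such modules $V$ with $h^1(G,V)/\dim V$ unbounded.

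Let $\FF_{q_0}$ be the constant field of $F$. Choose a nonconstant $x\in F$ whose poles all lie in $S$, and put $m=[F:\FF_{q_0}(x)]$. For an integer $s\ge1$ prime to $p$, put $q=q_0^s$ and $Q=q^{2(p-1)}$. The Hermitian curve
\[
 y^q+y=x^{q+1}
\]
has genus $q(q-1)/2$ and has $q^3+1$ points over $\FF_{q^2}$ \cite[Lemma 6.4.4]{St}. It attains the Weil bound, so every eigenvalue of the $q^2$-Frobenius $\pi$ of its Jacobian $J$ is $-q$. Frobenius is semisimple, and hence $\pi=-q$. Therefore $\pi^{p-1}$ acts trivially on $J[p]$, and $J(\FF_Q)$ has $p$-rank $q(q-1)$. By class field theory, $E=\FF_Q(x,y)$ has an everywhere unramified extension with group $(\Z/p\Z)^{q(q-1)}$.

Put $F'=FE$. The roots of $Y^q+Y$ lie in $\FF_{q^2}$, and its derivative is $1$. So $F'/F$ is Galois and unramified outside $S$, and its degree divides $2(p-1)sq$. This degree is prime to $p$ when $p$ is odd, and so $F'\subseteq F_\infty$ in both cases. Since $[F':E]\le m$, the field $F'$ has an everywhere unramified elementary abelian $p$-extension of rank at least $q(q-1)-m$. For $V=\Fp[\Gal(F'/F)]$, Shapiro's lemma now gives
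\[
 \frac{h^1(G,V)}{\dim V}=\frac{h^1(\Gal(F_S/F'),\Fp)}{[F':F]}\ge\frac{q(q-1)-m}{2(p-1)sq}.
\]
The right side tends to infinity with $s$.
\end{proof}

\begin{remark}
For a number field $F$, the same use of Shapiro's lemma shows that duality for $(F_S,\Zp,\Zp(1))$ would bound the $p$-rank of the class group of $F'$ by a constant times $[F':F]$, for all finite extensions $F'$ of $F$ in $F_S$. We do not know whether such a bound holds.
\end{remark}

\end{document}
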